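\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ms}{\mathbb M^{n\times n}_{\rm sym}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dev}{{\rm dev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[A Cheeger bound for plastic plates]{A sharp Cheeger bound for the collapse load of perfectly plastic plates}
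\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The collapse pressure of a clamped perfectly plastic plate obeying the square yield criterion is shown to be at least that of the circular plate with the same Cheeger constant, as conjectured by Lowe. The cases of equality are characterized, an optimal reverse estimate is obtained for convex plates, and the bound is extended to partially restrained edges. The results follow from a sharp second-order Cheeger inequality, valid in every dimension, which is proved by building moment fields out of surfaces of constant mean curvature.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the strength of a rigid, perfectly plastic plate of arbitrary shape under uniform pressure. Let $\Omega\subset\R^2$ be the mid-surface, let the plate be clamped along $\partial\Omega$, and suppose that the principal bending moments are confined to an interval $[-m_-,m_+]$. This is the square, or Johansen, yield criterion. We prove that the collapse pressure satisfies
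\begin{equation}\label{eq:lowe}
p(\Omega)\ \ge\ \frac32\,(m_++m_-)\,h(\Omega)^2,\qquad h(\Omega):=\inf_{E\subset\Omega}\frac{P(E)}{|E|},
\end{equation}
where $h(\Omega)$ is the Cheeger constant \cite{Cheeger}. Discs give equality. Thus the limit load of a fourth-order problem is bounded from below, in an optimal way, by a purely geometric quantity.

The limit analysis of plates is a classical subject. Upper bounds on the collapse load are provided by yield-line theory \cite{Johansen}. Lower bounds require a moment field in equilibrium on the whole plate, and are much harder to find. Circular plates were solved in \cite{HP}, and explicit fields for special shapes are collected in \cite{Wood}. The clamped square of unit side was solved by Fox \cite{Fox}, who found $p=42.851$ for $m_+=m_-=1$. For the functional setting we refer to \cite{Demengel,Temam}, and for a derivation of a perfectly plastic plate model from three dimensions to \cite{DM}.

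For general shapes, the closest earlier result is due to Schumann \cite{Schumann}. He proved that a simply supported plate with yield moment $m_0$ carries a pressure of at least $6\pi m_0/|\Omega|$. A bound in terms of the area necessarily degenerates for elongated plates. The estimate \eqref{eq:lowe}, in which the area is replaced by the least ratio of boundary length to enclosed area, was conjectured by Lowe \cite{Lowe} and further examined by Allen, Collins and Lowe \cite{ACL}. (We recall the conjecture in our own notation and have not been able to compare it with the original wording. Nothing from these two papers is used below.) For a conical mechanism over a convex base, the corresponding inequality is an instance of the Cauchy--Schwarz inequality. For general mechanisms, two applications of the first-order Cheeger inequality give \eqref{eq:lowe} with $1/2$ in place of $3/2$. We know of no previous proof of the sharp bound.

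Several other geometric estimates are available for second-order quotients. Sharp bounds in terms of the area for $\|\Delta u\|_{L^1}/\|u\|_{L^1}$ were obtained in \cite{PRT}, and for all pairs of Lebesgue exponents in \cite{BL}. Bounds on the clamped plate eigenvalue in terms of the inradius are the subject of \cite{BBB}. Up to a constant, the dissipation of a clamped Johansen plate is the Hessian--Schatten variation, whose fine properties are studied in \cite{ABC}.

Our approach is to look for moment fields of the form $M=m_+I-V\otimes V$. The yield condition then reduces to $|V|^2\le m_++m_-$. If $\dv V$ equals a constant $\kappa$, the pressure carried by $M$ is
\[
-\dv\dv M=\kappa^2+\tr\big((\nabla V)^2\big).
\]
Bounded fields with constant divergence are dual to the Cheeger problem \cite{Strang,Grieser}, but for an arbitrary such field the last term has no sign. We choose $V$ proportional to the horizontal part of the normal to a graph of constant mean curvature. Then $\nabla V$ has real eigenvalues, and the last term is at least $\kappa^2/2$. The relation between these graphs and the ratio of perimeter to area goes back to \cite{CF,Giusti}. The divergence identity is of the type considered in \cite{Reilly}, and the case of an affine $V$ is the classical moment field for circular and square slabs \cite{Wood}. The new point is the use of constant mean curvature graphs to obtain moment fields for every shape.

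We now describe the results. In Theorem~\ref{thm:cheeger} we prove that every nonnegative function $u$ with bounded Hessian, supported in a compact set $Z\subset\R^n$, satisfies
\[
\int_{\R^n}\big(\lambda_{\max}(D^2u)\big)^+\ \ge\ \Big(1+\frac1n\Big)h(Z)^2\int_{\R^n}u\,dx .
\]
The constant is optimal, and the same inequality holds for the perimeter associated with any norm. Theorem~\ref{thm:main} is our main result. It establishes \eqref{eq:lowe} for all Lipschitz plates and shows that equality holds exactly when $\Omega$ contains a disc of radius $2/h(\Omega)$. For convex plates it gives the two-sided estimate
\[
\frac32\le\frac{p(\Omega)}{(m_++m_-)\,h(\Omega)^2}<2,
\]
in which both constants are optimal. For the unit square, \eqref{eq:lowe} yields $42.694$, within $0.4\%$ of the value found by Fox. Finally, Theorem~\ref{thm:edge} treats edges with an arbitrary degree of restraint by means of capillary surfaces. As a consequence, Schumann's bound improves to $\frac32m_0h(\Omega)^2$, see Corollary~\ref{cor:schumann}.

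The plan is the following. Section~\ref{sec:prel} collects some facts on $BH$ functions and Cheeger constants, and Section~\ref{sec:setting} introduces the mechanical model. The fields $V$ are constructed in Section~\ref{sec:fields}. The second-order Cheeger inequality and its extremals occupy Section~\ref{sec:cheeger}, and the bounds on the collapse pressure are proved in Section~\ref{sec:plates}.

\section{Preliminaries}\label{sec:prel}

In this section we fix the notation and prove two elementary lemmas.

\subsection{Notation}
Let $n\ge2$. For $A\in\Ms$ we write $A=A^+-A^-$ for the decomposition into positive and negative parts, and $A_\dev:=A-\frac1n(\tr A)I$. We denote by $|A|$ the Frobenius norm and by $|A|_*:=\tr A^++\tr A^-$ the nuclear norm. Since
\[
\tr A^\pm=\max\{\pm A:M\ :\ 0\le M\le I\},
\]
the functions $\tr A^\pm$ are convex and positively one-homogeneous, and $\tr A^-$ is nonincreasing in $A$. For a vector field $V$ we set $(\nabla V)_{ij}:=\partial_jV_i$. The symbol $\rho_\delta$ stands for the standard radially nonincreasing mollifier supported in $\overline B_\delta$, and $\nu$ for outer unit normals. The perimeter of $E$ is $P(E)$, its relative perimeter in $\Omega$ is $P(E;\Omega)$, and $\partial^*E$ is its reduced boundary.

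\subsection{Convex functions of measures}
Let $\mu$ be a bounded $\Ms$-valued measure on an open set $U$, and let $f:\Ms\to[0,+\infty)$ be convex and positively one-homogeneous. We set $f(\mu):=f(d\mu/d|\mu|)\,|\mu|$, and define $\mu^\pm$ in the same way. Jensen's inequality gives $f(\rho_\delta*\mu)\le\rho_\delta*f(\mu)$. By Reshetnyak's theorems \cite[Theorems 2.38 and 2.39]{AFP}, the map $\mu\mapsto f(\mu)(U)$ is lower semicontinuous under weak* convergence. It is continuous along weakly* converging sequences whose total variations $|\mu|(U)$ converge as well.

\subsection{$BH$ functions}
The space $BH(U)$ consists of all $u\in W^{1,1}(U)$ such that $D^2u$ is a bounded measure. We write $BH_c$ for the set of compactly supported elements of $BH(\R^n)$. If $n=2$, these functions are continuous \cite{Demengel}. For $u\in BH_c$ the measure $\Delta u$ has total mass zero, so we may define
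\begin{equation}\label{eq:N}
N(u):=\tr(D^2u)^-(\R^n)=\tr(D^2u)^+(\R^n)=\tfrac12|D^2u|_*(\R^n).
\end{equation}

Let $E$ be a bounded open convex set, and let $c$ be concave and Lipschitz in $E$, with $c=0$ on $\partial E$. The extension of $c$ by zero belongs to $BH_c$, and the Gauss--Green formula gives
\begin{equation}\label{eq:concave}
(D^2c)^+=|\partial_\nu c|\,\nu\otimes\nu\,\calH^{n-1}\llcorner\partial E,\qquad N(c)=\int_{\partial E}|\partial_\nu c|\,d\calH^{n-1}.
\end{equation}
The \emph{cone} over $E$ with vertex $x_0\in E$ is the function of this kind which equals $1$ at $x_0$ and is affine on each segment joining $x_0$ to $\partial E$. It satisfies
\begin{equation}\label{eq:cone}
|\partial_\nu c|=\frac1{(x-x_0)\cdot\nu}\quad\text{on }\partial E,\qquad\int_Ec\,dx=\frac{|E|}{n+1}.
\end{equation}

The next lemma will allow us to discard the negative part of a deflection.

\begin{lemma}\label{lem:trunc}
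Let $G\subset\R^n$ be bounded and open, and let $u\in C(\overline G)\cap BH(G)$ satisfy $u\le0$ on $\partial G$. Then $v:=u^+\one_G$ belongs to $BH_c$, and $N(v)\le\tr(D^2u)^-(G)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $\theta$ be a smooth convex function with $\theta=0$ on $(-\infty,2\delta]$ and $\theta'=1$ on $[3\delta,+\infty)$. The set $Z:=\{u\ge\delta\}$ is a compact subset of $G$. Choose an open set $G'$ with $Z\subset G'\Subset G$, and put $u_k:=\rho_{1/k}*u$. For large $k$ we have $u_k<2\delta$ in $G'\setminus Z$. Hence $v_k:=\theta(u_k)\one_{G'}$ is smooth and supported in $Z$. Since
\[
D^2v_k=\theta'(u_k)D^2u_k+\theta''(u_k)\nabla u_k\otimes\nabla u_k\ge\theta'(u_k)D^2u_k\quad\text{in }G',
\]
and $0\le\theta'\le1$, we obtain for large $k$
\[
N(v_k)\le\int_Z\tr(D^2u_k)^-\,dx\le\tr(D^2u)^-(G).
\]
Letting $k\to\infty$ and then $\delta\to0$, these functions converge uniformly to $v$. By \eqref{eq:N} they are bounded in $BH(\R^n)$, and the claim follows by lower semicontinuity.
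\end{proof}

\subsection{Cheeger constants}
Let $C\subset\R^n$ be a convex body, symmetric about the origin, and let $\Phi(\xi):=\max_{z\in C}z\cdot\xi$ be its support function. For a bounded measurable set $Z$ we define
\[
h_C(Z):=\inf\Big\{\frac{P_\Phi(E)}{|E|}\ :\ E\subset Z,\ |E|>0\Big\},\qquad P_\Phi(E):=\int_{\partial^*E}\Phi(\nu)\,d\calH^{n-1},
\]
where $E$ ranges over sets of finite perimeter. This quantity is nonincreasing in $Z$ and does not change if $Z$ is modified on a null set. By the coarea formula, for every bounded open set $U$,
\begin{equation}\label{eq:coarea}
h_C(U)\int_U|w|\,dx\le\int_U\Phi(\nabla w)\,dx\qquad\text{for all }w\in H^1_0(U).
\end{equation}
We also introduce the convex and positively one-homogeneous function
\[
Q_C(A):=\max_{z\in C}Az\cdot z,\qquad A\in\Ms.
\]
The subscript is omitted when $C=\overline B_1$. In that case $Q(A)=(\lambda_{\max}(A))^+\le\tr A^+$.

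\begin{lemma}\label{lem:outer}
Let $Z$ be compact with $h_C(Z)<+\infty$, and let $Z_\delta:=\{\dist(\cdot,Z)<\delta\}$. Then $h_C(Z_\delta)\to h_C(Z)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Clearly $h_C(Z_\delta)\le h_C(Z)$. Choose $E_\delta\subset Z_\delta$ of positive measure with $P_\Phi(E_\delta)\le(h_C(Z_\delta)+\delta)|E_\delta|$. The perimeters are bounded, and the isoperimetric inequality keeps $|E_\delta|$ away from zero. Along a subsequence, $E_\delta$ converges in $L^1$ to a subset of $Z$ of positive measure. We conclude by the lower semicontinuity of $P_\Phi$.
\end{proof}

\section{Setting of the problem}\label{sec:setting}

Here we describe the plate model. In this section $n=2$, and $\Omega\subset\R^2$ is a bounded, connected, open set with Lipschitz boundary.

\medskip
\noindent{\bf The set of admissible moments.}
We fix the sagging and hogging yield moments $m_+>0$ and $m_-\ge0$, and we put $m:=m_++m_-$. The bending moment is constrained to the set
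\[
K:=\{M\in\mathbb M^{2\times2}_{\rm sym}\ :\ -m_-I\le M\le m_+I\}.
\]

\medskip
\noindent{\bf The dissipation potential.}
A mechanism is a deflection rate $u$, measured in the direction of the load. Its curvature is $-D^2u$. If $H$ denotes the support function of $K$, the dissipation is the measure
\[
H(-D^2u)=m_+\tr(D^2u)^-+m_-\tr(D^2u)^+ .
\]

\subsection{Clamped plates}
The class of admissible mechanisms is
\[
\calA(\Omega):=\{u\in BH_c\ :\ u=0\text{ in }\R^2\setminus\overline\Omega\}.
\]
Its elements are continuous and vanish on $\partial\Omega$. Hinges along the edge are allowed, and they are accounted for by the part of $D^2u$ carried by $\partial\Omega$. By \eqref{eq:N} we have $H(-D^2u)(\R^2)=mN(u)$. The \emph{collapse pressure} is therefore
\begin{equation}\label{eq:p}
p(\Omega):=\min\Big\{mN(u)\ :\ u\in\calA(\Omega),\ \int_\Omega u\,dx=1\Big\}.
\end{equation}
The minimum is attained, because minimizing sequences are bounded in $BH(\R^2)$ and $N$ is lower semicontinuous.

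\subsection{Partially restrained edges}\label{sub:edge}
When dealing with other edge conditions, we also assume that there is a finite set $\Sigma\subset\partial\Omega$ such that $\partial\Omega$ is of class $C^\infty$ near each point of $\Gamma:=\partial\Omega\setminus\Sigma$. We prescribe the hogging resistance $r\in C^\infty(\Gamma)$ of the edge, with $0\le r\le m_-$. Simple support corresponds to $r=0$, and full restraint to $r=m_-$. The function $r$ may jump at the points of $\Sigma$.

For $u\in\calA_0(\Omega):=BH(\Omega)\cap W^{1,1}_0(\Omega)$ we define
\[
\calD_r(u):=H(-D^2u)(\Omega)+\int_\Gamma r\,(\partial_\nu u)^-\,d\calH^1,
\]
where $\partial_\nu u$ is the normal component of the trace of $\nabla u\in BV(\Omega;\R^2)$. The collapse pressure is
\[
p_r(\Omega):=\inf\Big\{\calD_r(u)\ :\ u\in\calA_0(\Omega),\ \int_\Omega u\,dx=1\Big\}.
\]
Charging sagging hinges along the edge as well would only increase this value. The Gauss--Green formula $\Delta u(\Omega)=\int_\Gamma\partial_\nu u\,d\calH^1$ allows us to write
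\begin{equation}\label{eq:Dr}
\calD_r(u)=m\tr(D^2u)^-(\Omega)+\int_\Gamma\big(m_-\partial_\nu u+r(\partial_\nu u)^-\big)\,d\calH^1 .
\end{equation}
The relevant geometric quantity is now the \emph{capillary Cheeger constant}
\[
h_r(\Omega):=\inf_{E\subset\Omega,\ |E|>0}\frac1{|E|}\Big(\sqrt m\,P(E;\Omega)+\int_{\partial^*E\cap\Gamma}\beta\,d\calH^1\Big),\qquad\beta:=\sqrt{m_++r}.
\]
Note that $\sqrt{m_+}\,h(\Omega)\le h_r(\Omega)\le\sqrt m\,h(\Omega)$, with equality on the right if $r=m_-$.

We will need to approximate mechanisms by smooth ones. Let $\calA_0^\infty(\Omega)$ be the set of functions in $C^\infty(\overline\Omega)$ that vanish on $\partial\Omega$ and in a neighbourhood of $\Sigma$.

\begin{lemma}\label{lem:approx}
For every $u\in\calA_0(\Omega)$ there are $u_k\in\calA_0^\infty(\Omega)$ such that $u_k\to u$ in $W^{1,1}(\Omega)$ and $\calD_r(u_k)\to\calD_r(u)$. If $u\ge0$, they can be chosen nonnegative.
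\end{lemma}

\begin{proof}
It suffices to obtain $u_k\to u$ in $W^{1,1}(\Omega)$ and $|D^2u_k|(\Omega)\to|D^2u|(\Omega)$. Indeed, the bulk term of $\calD_r$ then converges by Reshetnyak's theorem, and the traces of $\nabla u_k$ converge in $L^1(\partial\Omega)$ by \cite[Theorem 3.88]{AFP}. We make three successive approximations, each of which preserves nonnegativity.

\noindent{\bf Step 1.} Let $\{\psi_i\}\subset C_c^\infty(\Omega)$ be a locally finite partition of unity. Write $D^2(\psi_iu)=\psi_iD^2u+g_i$, where $g_i\in L^1$ and $\sum_ig_i=0$. Given $\delta>0$, choose small radii $\delta_i$ so that
\[
\sum_i\Big(\|\rho_{\delta_i}*(\psi_iu)-\psi_iu\|_{W^{1,1}}+\|\rho_{\delta_i}*g_i-g_i\|_{L^1}\Big)<\delta .
\]
Then $u^\delta:=\sum_i\rho_{\delta_i}*(\psi_iu)$ belongs to $W^{2,1}(\Omega)\cap W^{1,1}_0(\Omega)$ and satisfies $|D^2u^\delta|(\Omega)\le|D^2u|(\Omega)+\delta$. Hence we may assume that $u\in W^{2,1}(\Omega)\cap W_0^{1,1}(\Omega)$, and approximate it in the norm of $W^{2,1}(\Omega)$.

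\noindent{\bf Step 2.} Let $y\in\Sigma$, and extend $u$ by zero. By the Sobolev embedding, $u\in H^1(\R^2)$. Moreover, $u$ vanishes on a fixed fraction of each small disc $B_t(y)$. The Poincar\'e and H\"older inequalities give, with a constant $c$ independent of $t$,
\[
t^{-2}\int_{B_t(y)}|u|\,dx+t^{-1}\int_{B_t(y)}|\nabla u|\,dx\le c\,\|\nabla u\|_{L^2(B_t(y))}\to0\quad\text{as }t\to0 .
\]
Thus cutting $u$ off at scale $t$ around $y$ produces an error that tends to zero in $W^{2,1}(\Omega)$. We may therefore assume that $u=0$ near $\Sigma$.

\noindent{\bf Step 3.} By a finite partition of unity, we are reduced to functions supported either in $\Omega$ or in a chart where $\Gamma$ can be flattened. In the first case we mollify. In the second case we flatten the boundary, extend the function oddly, and mollify. The odd extension is in $W^{2,1}$ because the trace vanishes. Its mollification is odd, and so vanishes on the boundary. Since $\rho_\delta$ is radially nonincreasing, the mollification is nonnegative on the inner half-plane whenever the original function is.
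\end{proof}

\section{Fields with constant divergence}\label{sec:fields}

In this section we construct the vector fields that generate our moment fields. We use a uniformly elliptic regularization of the constant mean curvature equation. The bound on $|V|$ then holds only in the limit, but standard regularity theory is sufficient.

\subsection{A pointwise identity}

\begin{lemma}\label{lem:identity}
Let $L\in C^\infty(\R^n)$ have positive definite Hessian, let $U\subset\R^n$ be open, and let $w\in C^\infty(U)$. Suppose that $V:=\nabla L(\nabla w)$ has constant divergence $\kappa$. Set $B:=D^2L(\nabla w)$ and $S:=B^{1/2}D^2w\,B^{1/2}$. Then
\begin{equation}\label{eq:identity}
\dv\dv(V\otimes V)=\Big(1+\frac1n\Big)\kappa^2+|S_\dev|^2 .
\end{equation}
If $L(\xi)=\sqrt{1+|\xi|^2}+\frac\eps2|\xi|^2$ with $\eps>0$, then in addition
\begin{equation}\label{eq:gradnorm}
\Big|\nabla\frac{|V|^2}2-\frac\kappa nV\Big|\le|S_\dev|\,|V| .
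\end{equation}
\end{lemma}

\begin{proof}
We have $\dv(V\otimes V)=\kappa V+(\nabla V)V$. Taking a second divergence,
\[
\dv\dv(V\otimes V)=\kappa^2+\tr\big((\nabla V)^2\big)+V\cdot\nabla\dv V=\kappa^2+\tr\big((\nabla V)^2\big).
\]
The matrix $\nabla V=B\,D^2w=B^{1/2}SB^{-1/2}$ is similar to the symmetric matrix $S$. Hence $\tr S=\kappa$ and $\tr((\nabla V)^2)=|S|^2=\kappa^2/n+|S_\dev|^2$. This proves \eqref{eq:identity}.

For the particular $L$ in the statement, $V$ is parallel to $\nabla w$. Thus $BV=bV$, where $b=(1+|\nabla w|^2)^{-3/2}+\eps$ is the least eigenvalue of $B$. Therefore
\[
\nabla\frac{|V|^2}2-\frac\kappa nV=(\nabla V)^TV-\frac\kappa nV=B^{-1/2}S_\dev B^{1/2}V=\sqrt b\,B^{-1/2}S_\dev V .
\]
The operator norm of $\sqrt b\,B^{-1/2}$ equals $1$, and \eqref{eq:gradnorm} follows.
\end{proof}

\subsection{Existence results}
We first consider an arbitrary bounded open set, with no condition on $V$ at the boundary.

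\begin{proposition}\label{prop:field}
Let $U\subset\R^n$ be bounded and open. For every $\eps>0$ there is a field $V_\eps\in C^\infty(U;\R^n)$ as in Lemma~\ref{lem:identity}, with $\kappa=h_C(U)$, such that $\dist(V_\eps,C)\to0$ in $L^2(U)$ as $\eps\to0$. If $C=\overline B_1$, these fields also satisfy \eqref{eq:gradnorm}.
\end{proposition}

\begin{proof}
If $C=\overline B_1$, let $F(\xi):=\sqrt{1+|\xi|^2}$. Otherwise let $F:=\rho_1*\Phi$. In both cases $F$ is smooth and convex, $F\ge\Phi$, $\nabla F$ takes values in $C$, and $D^2F$ is bounded. Put $L(\xi):=F(\xi)+\frac\eps2|\xi|^2$, and let $w$ minimize
\[
\int_U\big(L(\nabla w)+\kappa w\big)\,dx\qquad\text{in }H^1_0(U).
\]
The Euler--Lagrange equation states that $V_\eps:=\nabla L(\nabla w)$ has divergence $\kappa$. It is uniformly elliptic, so $w\in C^\infty(U)$ by the De Giorgi--Nash theorem and the Schauder estimates \cite{GT,LU}. By \eqref{eq:coarea}, we have $\int_U(F(\nabla w)+\kappa w)\,dx\ge0$. Comparing $w$ with the zero function, we deduce that $\eps\int_U|\nabla w|^2dx\le2F(0)|U|$. Since $V_\eps-\eps\nabla w\in C$, we conclude that
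\[
\int_U\dist(V_\eps,C)^2\,dx\le\eps^2\int_U|\nabla w|^2\,dx\le2\eps F(0)|U| .\qedhere
\]
\end{proof}

For partially restrained edges we also need to control the normal component of $V$.

\begin{proposition}\label{prop:capillary}
In the setting of Subsection~\ref{sub:edge}, let $0<\kappa<h_r(\Omega)$. For every $\eps>0$ there is a field $V_\eps\in C^\infty(\Omega;\R^2)$ as in Lemma~\ref{lem:identity}, with $\dv V_\eps=\kappa$, such that:
\begin{enumerate}
\item[(a)] $V_\eps$ is of class $H^1$ up to the boundary near each point of $\Gamma$, and $|V_\eps\cdot\nu|\le\beta$ a.e.\ on $\Gamma$;
\item[(b)] $(|V_\eps|-\sqrt m)^+\to0$ in $L^2(\Omega)$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L(\xi):=\sqrt m\sqrt{1+|\xi|^2}+\frac\eps2|\xi|^2$, and consider the functional
\[
J(w):=\int_\Omega\big(L(\nabla w)+\kappa w\big)\,dx+\int_\Gamma\beta\sqrt{1+w^2}\,d\calH^1,\qquad w\in H^1(\Omega).
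\]
The coarea formula gives
\[
h_r(\Omega)\int_\Omega|w|\,dx\le\sqrt m\int_\Omega|\nabla w|\,dx+\int_\Gamma\beta|w|\,d\calH^1 .
\]
Hence
\[
J(w)\ge\frac\eps2\int_\Omega|\nabla w|^2\,dx+(h_r(\Omega)-\kappa)\int_\Omega|w|\,dx .
\]
It follows that the convex functional $J$ has a minimizer $w$, and that $\eps\int_\Omega|\nabla w|^2dx\le2J(0)$. Set $V_\eps:=\nabla L(\nabla w)$. Since $J(0)$ does not depend on $\eps$ and $|V_\eps|\le\sqrt m+\eps|\nabla w|$, property (b) holds.

The Euler--Lagrange equations are
\[
\dv V_\eps=\kappa\quad\text{in }\Omega,\qquad V_\eps\cdot\nu=-\beta\frac w{\sqrt{1+w^2}}\quad\text{on }\Gamma .
\]
As before, $w$ is smooth in $\Omega$. The Hessian of $L$ is bounded and uniformly positive definite. The boundary nonlinearity is monotone in $w$ and locally Lipschitz along $\Gamma$, uniformly in $w$. Tangential difference quotients, followed by the use of the equation, thus show that $w$ is of class $H^2$ up to the boundary near each point of $\Gamma$ (see, e.g., \cite{LU}). This gives (a).
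\end{proof}

\section{A second-order Cheeger inequality}\label{sec:cheeger}

The results of this section hold in every dimension $n\ge2$.

\subsection{The inequality}

\begin{theorem}\label{thm:cheeger}
Let $u\in BH_c$ be nonnegative, not identically zero, and supported in a compact set $Z$. Then
\begin{equation}\label{eq:cheeger}
Q_C(D^2u)(\R^n)\ \ge\ \Big(1+\frac1n\Big)h_C(Z)^2\int_{\R^n}u\,dx .
\end{equation}
Equality holds when $Z=C$ and $u$ is the cone over $C$ with vertex at the origin.
\end{theorem}

\begin{proof}
Almost all superlevel sets of $u$ have finite perimeter, so $h_C(Z)<+\infty$. Fix $\delta>0$, and put $u_\delta:=\rho_\delta*u$ and $U:=Z_{2\delta}$. Then $u_\delta\in C_c^\infty(U)$, $u_\delta\ge0$, and $\int u_\delta\,dx=\int u\,dx$. Let $V_\eps$ be given by Proposition~\ref{prop:field}, and let $S_\eps$ be the associated matrix field. We multiply \eqref{eq:identity} by $u_\delta$ and integrate by parts twice. Since $D^2u_\delta$ is bounded and $\dist(V_\eps,C)\to0$ in $L^2(U)$, we obtain
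\begin{equation}\label{eq:deficit}
\begin{split}
\Big(1+\frac1n\Big)h_C(Z_{2\delta})^2\int u\,dx+\int_Uu_\delta\,|(S_\eps)_\dev|^2\,dx
&=\int_UD^2u_\delta\,V_\eps\cdot V_\eps\,dx\\
&\le\int_UQ_C(D^2u_\delta)\,dx+o(1)\\
&\le Q_C(D^2u)(\R^n)+o(1).
\end{split}
\end{equation}
Here $o(1)\to0$ as $\eps\to0$ with $\delta$ fixed. We drop the second term on the left, let $\eps\to0$, and then let $\delta\to0$. In view of Lemma~\ref{lem:outer}, this gives \eqref{eq:cheeger}.

Let now $u$ be the cone over $C$. On $\partial C$ we have $x\cdot\nu=\Phi(\nu)$ and $Q_C(\nu\otimes\nu)=\Phi(\nu)^2$, while $Q_C$ vanishes on negative semidefinite matrices. By \eqref{eq:concave} and \eqref{eq:cone},
\[
Q_C(D^2u)(\R^n)=\int_{\partial C}x\cdot\nu\,d\calH^{n-1}=n|C|=n(n+1)\int u\,dx .
\]
The divergence theorem for the field $x$ gives $n|E|\le P_\Phi(E)$ for $E\subset C$, with equality for $E=C$. Hence $h_C(C)=n$, and \eqref{eq:cheeger} is an equality.
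\end{proof}

For the nuclear norm, no sign condition is needed.

\begin{corollary}
For every bounded open set $\Omega\subset\R^n$ and every $u\in C_c^\infty(\Omega)$,
\[
\int_\Omega|D^2u|_*\,dx\ge2\Big(1+\frac1n\Big)h(\Omega)^2\int_\Omega u^+\,dx .
\]
The constant is optimal when $\Omega$ is a ball.
\end{corollary}

\begin{proof}
By \eqref{eq:N} and Lemma~\ref{lem:trunc}, the left-hand side is at least $2N(u^+)\ge2Q(D^2u^+)(\R^n)$. It remains to apply Theorem~\ref{thm:cheeger} to $u^+$. Optimality follows by mollifying the cones over slightly smaller concentric balls.
\end{proof}

\subsection{Extremal functions}
Theorem~\ref{thm:cheeger} implies that $N(u)\ge(1+\frac1n)h(Z)^2\int u\,dx$. We now determine the continuous functions that give equality. In the plane, continuity is no restriction.

\begin{proposition}\label{prop:rigid}
Let $u$ and $Z$ be as in Theorem~\ref{thm:cheeger}, with $u$ continuous, and let $R:=n/h(Z)$. Suppose that
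\begin{equation}\label{eq:extremal}
N(u)=\frac{n(n+1)}{R^2}\int u\,dx .
\end{equation}
Then $u$ is a finite sum of functions $a_i(1-|x-x_i|/R)^+$, where $a_i>0$ and the balls $B_R(x_i)$ are pairwise disjoint.
\end{proposition}

\begin{proof}
Let $G$ be the open set $\{u>0\}$. We argue in three steps.

\noindent{\bf Step 1: \em A limit field.}
We use \eqref{eq:deficit} with $C=\overline B_1$, a sequence $\delta_j\to0$, and $\eps_j$ so small that both the error term and $\|(|V_{\eps_j}|-1)^+\|_{L^2}$ are at most $1/j$. Denote the resulting fields by $V_j$ and $S_j$, and put $\kappa_j:=\dv V_j$. By Lemma~\ref{lem:outer}, $\kappa_j\to n/R$. Since $Q(D^2u)(\R^n)\le N(u)$, it follows from \eqref{eq:extremal} that
\[
\int u_{\delta_j}\,|(S_j)_\dev|^2\,dx\to0 .
\]
As $u_{\delta_j}\to u$ uniformly, we infer that $(S_j)_\dev\to0$ in $L^2_{\rm loc}(G)$.

Up to a subsequence, $V_j\rightharpoonup V$ weakly in $L^2(G)$, where $|V|\le1$ and $\dv V=n/R$. Set $\phi_j:=|V_j|^2/2$. By \eqref{eq:gradnorm},
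\begin{equation}\label{eq:phij}
\nabla\phi_j=\frac{\kappa_j}nV_j+e_j,\qquad e_j\to0\quad\text{in }L^1_{\rm loc}(G).
\end{equation}
Thus $\{\phi_j\}$ is bounded in $W^{1,1}_{\rm loc}(G)$. Along a further subsequence, $\phi_j\to\phi$ in $L^1_{\rm loc}(G)$ and a.e., with
\[
0\le\phi\le\frac12,\qquad\nabla\phi=\frac VR,\qquad\Delta\phi=\frac n{R^2}.
\]
In particular, $\phi$ and $V$ are smooth in $G$.

\noindent{\bf Step 2: \em The limit field is affine on each component of $G$.}
Let $\eta\in C_c^\infty(G)$. Testing the equation $\dv V_j=\kappa_j$ with $\eta\min\{\phi_j,1\}$, we get
\[
\int_{\{\phi_j<1\}}\eta\,V_j\cdot\nabla\phi_j\,dx=-\int_G\min\{\phi_j,1\}\,(V_j\cdot\nabla\eta+\kappa_j\eta)\,dx .
\]
On $\{\phi_j<1\}$ we have $|V_j|\le\sqrt2$ and, by \eqref{eq:phij}, $V_j\cdot\nabla\phi_j=\frac{2\kappa_j}n\phi_j+V_j\cdot e_j$. Since $\phi\le1/2$, the left-hand side converges to $\frac2R\int_G\eta\phi\,dx$. Since $\min\{\phi_j,1\}\to\phi$ strongly in $L^2(G)$, the right-hand side converges to
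\[
-\int_G\phi\,\dv(\eta V)\,dx=\frac1R\int_G\eta|V|^2\,dx .
\]
Hence $|V|^2=2\phi$, that is, $|\nabla\phi|^2=2\phi/R^2$. As $\Delta\phi$ is constant,
\[
|D^2\phi|^2=\frac12\Delta|\nabla\phi|^2=\frac n{R^4}=\frac{(\Delta\phi)^2}n .
\]
This forces $D^2\phi=I/R^2$. On each connected component $G_i$ of $G$ we therefore have $V=(x-x_i)/R$ for some $x_i\in\R^n$. Since $|V|\le1$ and $G_i$ is open, $G_i\subset B_R(x_i)$.

\noindent{\bf Step 3: \em Identification of $u$.}
Let $u_i:=u\one_{G_i}$. As $u=0$ on $\partial G_i$, Lemma~\ref{lem:trunc} shows that $u_i\in BH_c$ and that $\sum_iN(u_i)\le N(u)$. Define $W(x):=(x-x_i)/R$ on all of $\R^n$. Then $\dv\dv(W\otimes W)=n(n+1)/R^2$. Integrating by parts and using \eqref{eq:N}, we find
\[
\begin{split}
N(u_i)-\frac{n(n+1)}{R^2}\int u_i\,dx&=\tr(D^2u_i)^+(\R^n)-\int W\otimes W:dD^2u_i\\
&\ge\int(1-|W|^2)\,d\tr(D^2u_i)^++\int W\otimes W:d(D^2u_i)^- .
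\end{split}
\]
Both terms in the last line are nonnegative, because $|W|\le1$ on the support of $u_i$. By \eqref{eq:extremal}, the sum over $i$ of the left-hand sides is nonpositive. Hence both terms vanish for every $i$.

It follows that $(D^2u_i)^+=0$ and $(D^2u_i)^-W=0$ in $B_R(x_i)$. Consequently, in this ball,
\[
\nabla\big(u_i-(x-x_i)\cdot\nabla u_i\big)=-(D^2u_i)(x-x_i)=0 .
\]
Thus $u_i-a_i$ is positively one-homogeneous about $x_i$, for some constant $a_i$. Since $u_i$ is continuous and vanishes on $\partial B_R(x_i)$, we obtain $u_i=a_i(1-|x-x_i|/R)^+$ with $a_i>0$. In particular $G_i=B_R(x_i)$. These balls are disjoint and contained in $Z$, so they are finite in number.
\end{proof}

\section{Bounds on the collapse pressure}\label{sec:plates}

We return to the two-dimensional setting of Section~\ref{sec:setting}.

\subsection{Clamped plates}
We can now prove our main result.

\begin{theorem}\label{thm:main}
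Let $\Omega\subset\R^2$ be a bounded, connected, open set with Lipschitz boundary.
\begin{enumerate}
\item[(i)] The collapse pressure of the clamped plate satisfies $p(\Omega)\ge\frac32\,m\,h(\Omega)^2$.
\item[(ii)] Equality holds if and only if $\Omega$ contains a disc of radius $2/h(\Omega)$. If $\Omega$ is convex, this happens if and only if $\Omega$ is a disc.
\item[(iii)] If $\Omega$ is convex, then $p(\Omega)<2\,m\,h(\Omega)^2$. The constant $2$ cannot be lowered.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $h:=h(\Omega)=h(\overline\Omega)$ and $R:=2/h$.

\noindent{\bf Step 1: \em The lower bound.}
Let $u$ be a minimizer in \eqref{eq:p}. By Lemma~\ref{lem:trunc} and Theorem~\ref{thm:cheeger},
\begin{equation}\label{eq:chain}
\frac{p(\Omega)}m=N(u)\ge N(u^+)\ge Q(D^2u^+)(\R^2)\ge\frac32h^2\int u^+dx\ge\frac32h^2 .
\end{equation}
This proves (i).

\noindent{\bf Step 2: \em The cases of equality.}
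If equality holds throughout \eqref{eq:chain}, then $u\ge0$ and $u$ satisfies \eqref{eq:extremal}. By Proposition~\ref{prop:rigid}, the set $\{u>0\}\subset\Omega$ contains a disc of radius $R$. Conversely, suppose that $B:=B_R(x_0)\subset\Omega$. Testing \eqref{eq:p} with the cone over $B$ with vertex $x_0$, we get from \eqref{eq:concave} and \eqref{eq:cone} that $p(\Omega)\le6m/R^2=\frac32mh^2$.

A disc of radius $R$ has Cheeger constant $2/R$, and so gives equality. Now let $\Omega$ be convex, with $B\subset\Omega$ and $B\ne\Omega$. Pick $y\in\Omega\setminus\overline B$, and let $T\subset\Omega$ be the convex hull of $B\cup\{y\}$. We have $(x-x_0)\cdot\nu=R$ a.e.\ on $\partial T$, so that $P(T)/|T|=2/R=h$. Remove from $T$ an isosceles triangle with vertex $y$ and equal sides of length $t$ lying on $\partial T$. The perimeter decreases by a positive multiple of $t$, and the area by a multiple of $t^2$. For small $t$ the ratio becomes less than $h$, which is impossible. This proves (ii).

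\noindent{\bf Step 3: \em The upper bound.}
If $\Omega$ is convex, there is an open convex set $E\subset\Omega$ with $P(E)=h|E|$, see \cite{KLR}. Let $d:=\dist(\cdot,\R^2\setminus E)$. This function is concave in $E$, and \eqref{eq:concave} gives $N(d)=P(E)$. For $s>0$ the convex set $\{d>s\}$ has perimeter less than $P(E)$. By the coarea formula, $|\{d>t\}|>|E|-tP(E)$ for all $t>0$. Therefore
\[
\int d\,dx=\int_0^\infty|\{d>t\}|\,dt>\frac{|E|^2}{2P(E)},\qquad p(\Omega)\le\frac{mN(d)}{\int d\,dx}<2mh^2 .
\]

To see that the constant is optimal, let $\Omega_\ell:=(-\ell,\ell)\times(-1,1)$. For $u\in\calA(\Omega_\ell)$ we have
\[
N(u)=\tr(D^2u)^+(\R^2)\ge\int x_2^2\,d(\partial_2^2u)=2\int u\,dx .
\]
Hence $p(\Omega_\ell)\ge2m$, while $h(\Omega_\ell)\le P(\Omega_\ell)/|\Omega_\ell|=1+1/\ell$. Letting $\ell\to\infty$ completes the proof.
\end{proof}

\begin{remark}
The Cheeger constant of a convex plate is easy to compute. By \cite{KLR}, it equals $1/t$, where $t$ is the unique positive number such that $|\{x\in\Omega:\dist(x,\partial\Omega)>t\}|=\pi t^2$. For the unit square $h=2+\sqrt\pi$. With $m_+=m_-=1$, Theorem~\ref{thm:main} then gives $p>3(2+\sqrt\pi)^2=42.694\ldots$, to be compared with the exact value $42.851$ from \cite{Fox}. The disc of the same area has collapse pressure $12\pi=37.699\ldots$
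\end{remark}

\subsection{Partially restrained edges}
In this subsection, $\Omega$ and $r$ are as in Subsection~\ref{sub:edge}.

\begin{theorem}\label{thm:edge}
The collapse pressure of the partially restrained plate satisfies
\[
p_r(\Omega)\ge\frac32\,h_r(\Omega)^2 .
\]
\end{theorem}

\begin{proof}
We must show that every $u\in\calA_0(\Omega)$ satisfies
\begin{equation}\label{eq:goal}
\calD_r(u)\ge\frac32\,h_r(\Omega)^2\int_\Omega u\,dx .
\end{equation}

\noindent{\bf Step 1: \em Nonnegative mechanisms.}
Let $u\in\calA_0^\infty(\Omega)$ with $u\ge0$. On $\Gamma$ we have $\nabla u=(\partial_\nu u)\nu$ and $\partial_\nu u\le0$. Fix $0<\kappa<h_r(\Omega)$, and let $V=V_\eps$ be given by Proposition~\ref{prop:capillary}. By property (a), $V\otimes V$ is of class $W^{1,1}$ in a neighbourhood, relative to $\Omega$, of the support of $u$. With $X:=\dv(V\otimes V)$, the Gauss--Green formula yields
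\[
\int_\Omega D^2u\,V\cdot V\,dx+\int_\Gamma(V\cdot\nu)^2|\partial_\nu u|\,d\calH^1=-\int_\Omega X\cdot\nabla u\,dx .
\]
For $t>0$ the function $(u-t)^+$ has compact support in $\Omega$, where $X$ is smooth. Thus \eqref{eq:identity} gives
\[
-\int_{\{u>t\}}X\cdot\nabla u\,dx=\int_\Omega(u-t)^+\dv X\,dx\ge\frac32\kappa^2\int_\Omega(u-t)^+\,dx .
\]
We let $t\to0$, recalling that $X$ is integrable on the support of $u$. We then use $|V\cdot\nu|\le\beta$, and let $\eps\to0$ by means of property (b). The result is
\[
\frac32\kappa^2\int_\Omega u\,dx\le m\int_\Omega\tr(D^2u)^+\,dx+\int_\Gamma(m_++r)|\partial_\nu u|\,d\calH^1 .
\]
The right-hand side equals $\calD_r(u)$, because
\[
\int_\Omega\tr(D^2u)^+\,dx+\int_\Gamma|\partial_\nu u|\,d\calH^1=\int_\Omega\tr(D^2u)^-\,dx .
\]
Letting $\kappa\to h_r(\Omega)$, we obtain \eqref{eq:goal}. By Lemma~\ref{lem:approx}, it extends to all nonnegative $u\in\calA_0(\Omega)$.

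\noindent{\bf Step 2: \em Mechanisms of arbitrary sign.}
By Lemma~\ref{lem:approx}, it is enough to consider $u\in\calA_0^\infty(\Omega)$. Lemma~\ref{lem:trunc} shows that $v:=u^+$ belongs to $\calA_0(\Omega)$, and that $\tr(D^2v)^-(\Omega)\le\tr(D^2u)^-(\Omega)$.

Near a point of $\Gamma$ where $\partial_\nu u<0$ we have $v=u$, and near a point where $\partial_\nu u>0$ we have $v=0$. At the remaining points of $\Gamma$, $|\nabla v|\le|\nabla u|$ tends to zero. Hence $\partial_\nu v=-(\partial_\nu u)^-\le\partial_\nu u$ on $\Gamma$, and \eqref{eq:Dr} gives $\calD_r(v)\le\calD_r(u)$. Since $\int_\Omega v\,dx\ge\int_\Omega u\,dx$, inequality \eqref{eq:goal} follows from Step 1.
\end{proof}

\begin{remark}
Theorem~\ref{thm:edge} is an equality for a whole family of plates. Suppose that $\Omega$ is convex, and that for some $x_0\in\Omega$ and $\kappa>0$
\[
\beta=\frac\kappa2(x-x_0)\cdot\nu\quad\text{on }\Gamma,\qquad\frac\kappa2|x-x_0|\le\sqrt m\quad\text{in }\Omega .
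\]
The divergence theorem for the field $\frac\kappa2(x-x_0)$ gives $h_r(\Omega)\ge\kappa$. By \eqref{eq:concave} and \eqref{eq:cone}, the cone $c$ over $\Omega$ with vertex $x_0$ satisfies
\[
\calD_r(c)=\int_\Gamma\frac{\beta^2}{(x-x_0)\cdot\nu}\,d\calH^1=\frac{\kappa^2}2|\Omega|=\frac32\kappa^2\int_\Omega c\,dx .
\]
Hence $p_r(\Omega)=\frac32h_r(\Omega)^2=\frac32\kappa^2$. This covers discs with any constant $r$. It also recovers the classical value $24m_+/\ell^2$ for the simply supported square of side $\ell$ with $m_-\ge m_+$.
\end{remark}

We close with a consequence for other yield criteria.

\begin{corollary}\label{cor:schumann}
Let $m_0>0$, and let $K'\subset\mathbb M^{2\times2}_{\rm sym}$ be a compact convex set containing $\{0\le M\le m_0I\}$, for instance the Tresca or the von Mises yield set with yield moment $m_0$. Let $p'(\Omega)$ be the collapse pressure of the simply supported plate with yield set $K'$, defined as $p_0(\Omega)$ with the support function of $K'$ in place of $H$. Then
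\[
p'(\Omega)\ge\frac32\,m_0\,h(\Omega)^2\ge\frac{6\pi m_0}{|\Omega|}.
\]
\end{corollary}

\begin{proof}
Take $m_+=m_0$ and $m_-=r=0$. Then $K\subset K'$ and $h_r(\Omega)=\sqrt{m_0}\,h(\Omega)$, so the first inequality follows from Theorem~\ref{thm:edge}. The second one holds because $h(\Omega)^2\ge4\pi/|\Omega|$, by the isoperimetric inequality.
\end{proof}

\begin{remark}
The last member above is Schumann's bound \cite{Schumann}. For the Tresca criterion, both inequalities are equalities on discs \cite{HP}. On the rectangles $(0,\ell)\times(0,1)$, Schumann's bound tends to zero as $\ell\to\infty$, whereas the new one tends to $6m_0$. We do not determine the optimal constant in terms of $h(\Omega)$ for von Mises plates, or for clamped Tresca plates.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACL} J.~D. Allen, I.~F. Collins, P.~G. Lowe, \emph{Limit analysis of plates and isoperimetric inequalities}, Philos. Trans. Roy. Soc. London Ser. A 347 (1994), 113--137.

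\bibitem{ABC} L. Ambrosio, C. Brena, S. Conti, \emph{Functions with bounded Hessian--Schatten variation: density, variational, and extremality properties}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BBB} F. Bianchi, F. Bozzola, L. Brasco, \emph{A geometric lower bound for the clamped plate eigenvalue problem in low dimensions and extensions}, arXiv:2610.16485.

\bibitem{BL} D. Bucur, R.~S. Laugesen, \emph{Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions}, arXiv:2610.29840.

\bibitem{Cheeger} J. Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, in: Problems in Analysis, Princeton University Press, 1970, 195--199.

\bibitem{CF} P. Concus, R. Finn, \emph{On capillary free surfaces in the absence of gravity}, Acta Math. 132 (1974), 177--198.

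\bibitem{DM} E. Davoli, M.~G. Mora, \emph{A quasistatic evolution model for perfectly plastic plates derived by $\Gamma$-convergence}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 615--660.

\bibitem{Demengel} F. Demengel, \emph{Fonctions \`a hessien born\'e}, Ann. Inst. Fourier 34 (1984), 155--190.

\bibitem{Fox} E.~N. Fox, \emph{Limit analysis for plates: the exact solution for a clamped square plate of isotropic homogeneous material obeying the square yield criterion and loaded by uniform pressure}, Philos. Trans. Roy. Soc. London Ser. A 277 (1974), 121--155.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Giusti} E. Giusti, \emph{On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions}, Invent. Math. 46 (1978), 111--137.

\bibitem{Grieser} D. Grieser, \emph{The first eigenvalue of the Laplacian, isoperimetric constants, and the max flow min cut theorem}, Arch. Math. 87 (2006), 75--85.

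\bibitem{HP} H.~G. Hopkins, W. Prager, \emph{The load carrying capacities of circular plates}, J. Mech. Phys. Solids 2 (1953), 1--13.

\bibitem{Johansen} K.~W. Johansen, \emph{Yield-Line Theory}, Cement and Concrete Association, 1962.

\bibitem{KLR} B. Kawohl, T. Lachand-Robert, \emph{Characterization of Cheeger sets for convex subsets of the plane}, Pacific J. Math. 225 (2006), 103--118.

\bibitem{LU} O.~A. Ladyzhenskaya, N.~N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Lowe} P.~G. Lowe, \emph{Conjectures relating to rigid-plastic plate bending}, Int. J. Mech. Sci. 30 (1988).

\bibitem{PRT} E. Parini, B. Ruf, C. Tarsi, \emph{Higher-order functional inequalities related to the clamped $1$-biharmonic operator}, Ann. Mat. Pura Appl. 194 (2015), 1835--1858.

\bibitem{Reilly} R.~C. Reilly, \emph{On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. 20 (1973), 373--383.

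\bibitem{Schumann} W. Schumann, \emph{On isoperimetric inequalities in plasticity}, Quart. Appl. Math. 16 (1958), 309--314.

\bibitem{Strang} G. Strang, \emph{Maximal flow through a domain}, Math. Programming 26 (1983), 123--143.

\bibitem{Temam} R. Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.

\bibitem{Wood} R.~H. Wood, \emph{Plastic and Elastic Design of Slabs and Plates}, Thames and Hudson, 1961.

\end{thebibliography}

\end{document}
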